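\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\vP}{\vec\Phi}
\newcommand{\vn}{\vec n}
\newcommand{\vN}{\vec N}
\newcommand{\vw}{\vec w}
\newcommand{\vg}{\vec\gamma}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
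\newcommand{\U}{\mathcal U}
\newcommand{\cof}{\mathrm{cof}}

\title{Existence and Regularity of Minimisers in the\\ Bilayer Couple Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence of smooth embedded surfaces of any prescribed genus which minimise the Willmore energy under simultaneous constraints on area, enclosed volume and total mean curvature, whenever the infimum lies below $8\pi$. This solves, in that range, the minimisation problem of the bilayer couple model for lipid membranes. The threshold $8\pi$ is optimal in every genus, and we give an explicit family of constraints which lie below it in all genera at once. A main step is a Lagrange multiplier rule that remains valid when the three constraints degenerate.
\end{abstract}

\section{Introduction}

The membrane of a vesicle or of a red blood cell consists of two layers of lipid molecules. Molecules pass from one layer to the other only very slowly, so each layer keeps its own area. In 1974, Sheetz and Singer \cite{SS74} and Evans \cite{Eva74} proposed that the difference of the two areas governs the shape of the cell. To first order in the thickness of the membrane, this difference is a multiple of the total mean curvature.

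Svetina and \v Zek\v s \cite{SZ89} turned this hypothesis into a variational problem, known as the \emph{bilayer couple model}. Let $\Sigma_p$ be the closed connected orientable surface of genus $p$. For an embedding $\vP:\Sigma_p\to\R^3$ with outer normal $\vn$, area measure $\mu$ and mean curvature $H$ (equal to $1$ on the unit sphere), let
\[
\W:=\int H^2\,d\mu,\qquad \A:=\int 1\,d\mu,\qquad \V:=\frac13\int\vP\cdot\vn\,d\mu,\qquad \M:=\int H\,d\mu .
\]
One minimises the Willmore energy $\W$ while keeping $\C:=(\A,\V,\M)$ fixed. As $\W$ is scale invariant, only the reduced quantities
\[
v(\vP):=\frac{6\sqrt\pi\,\V}{\A^{3/2}},\qquad m(\vP):=\frac{\M}{\sqrt{4\pi\A}}
\]
matter. By the isoperimetric inequality, $v<1$ unless the surface is a round sphere.

\begin{problem}\label{prob}
Let $p\geqslant0$, $0<v<1$ and $m\in\R$ be given. Find a smooth embedding of $\Sigma_p$ which attains
\[
\beta_p(v,m):=\inf\{\W(\vP):\vP:\Sigma_p\to\R^3\text{ smooth embedding},\ v(\vP)=v,\ m(\vP)=m\}.
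\]
\end{problem}

Phase diagrams for this model were computed numerically in \cite{SZ89,SBL91}. Some of the shapes found there degenerate into two touching spheres, one outside or inside the other. Such pairs have energy $8\pi$ and lie on the curve
\begin{equation}\label{limitcurve}
v=\tfrac12m(3-m^2),\qquad 0<m\leqslant\sqrt2 .
\end{equation}

The rigorous theory concerns problems with fewer constraints. Without any, the infimum $\bar\beta_p$ of $\W$ in genus $p$ is attained by a smooth embedding, by Simon \cite{Sim93} and Bauer and Kuwert \cite{BK03}. Prescribing only $v$ gives Canham's problem. It was solved for spheres by Schygulla \cite{Sch12}, and in higher genus by the combined work of Keller, Mondino and Rivi\`ere \cite{KMR14}, Mondino and Scharrer \cite{MS23}, and Kusner and McGrath \cite{KM23}. The closest earlier result is due to Scharrer and West \cite{SW25}. They drop the volume constraint and obtain smooth minimisers for a large range of $m$. See also \cite{SSW26} for the degeneration of surfaces as the energy tends to $8\pi$. Finally, Mondino and Scharrer \cite{MS20} treat spheres in Helfrich's model, where $v$ is prescribed and $\M$ enters the energy linearly. Each of these problems comes from Problem~\ref{prob} by a further minimisation in $v$ or $m$. To our knowledge, existence of smooth minimisers under all three constraints has been open, even for spheres.

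We build on the key idea of \cite{MS20}: the total mean curvature survives bubbling. On each bubble it is linear in the second derivatives, hence weakly continuous. The rest of the surface has small area, hence small total mean curvature by H\"older's inequality. In \cite{MS20} this gives lower semi-continuity of an energy. Here it serves to preserve a constraint. The regularity theorem of \cite{MS20}, which rests on the conservation laws of Rivi\`ere \cite{Riv08}, then applies to every minimiser that admits Lagrange multipliers.

Two obstacles remain. First, such multipliers need not exist a priori. The gradients of $\V$, $\A$ and $\M$ are $1$, $2H$ and the Gauss curvature $K$, and they are linearly dependent on every linear Weingarten surface. This does happen below $8\pi$. A short cylinder closed by two hemispheres is an example, and it is not even of class $C^2$. We show in Section~\ref{sec:reg} that at any such surface, other than a round sphere, the degenerate constraint has an indefinite second variation. This is enough for a multiplier rule. Second, the genus may escape into a point. This is excluded in Section~\ref{sec:comp} by a strict inequality. We obtain the following result.

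\begin{theorem}\label{thm:main}
Suppose $p\geqslant0$ and let $\U_p:=\{(v,m)\in(0,1)\times\R:\beta_p(v,m)<8\pi\}$.

Then, for every $(v,m)\in\U_p$, the infimum in Problem~\ref{prob} is attained by a smooth embedding of $\Sigma_p$. Moreover, $\min\{\beta_p,8\pi\}$ is continuous on $(0,1)\times\R$. In particular, $\U_p$ is open.
\end{theorem}

\begin{proof}
Let $\beta_p^*\leqslant\beta_p$ be the corresponding infimum over the weak immersions of Section~\ref{sec:pre}. We claim that it is attained by a smooth embedding whenever $\beta^*_p(v,m)<8\pi$. For $p=0$, this follows from Theorems \ref{thm:compact} and \ref{thm:smooth}.

Let $p\geqslant1$. Consider weak immersions of $\Sigma_p$ whose reduced quantities tend to $(v,m)$ and whose energies tend to some $L<8\pi$. If alternative (b) of Theorem~\ref{thm:compact} holds, then $\beta_0^*(v,m)<8\pi$. We apply Theorem~\ref{thm:strict} to the smooth minimiser of genus zero and get
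\[
\beta_p^*(v,m)<\beta_0^*(v,m)+\bar\beta_p-4\pi\leqslant L .
\]
Hence a minimising sequence satisfies alternative (a), and Theorem~\ref{thm:smooth} proves the claim.

It follows that $\min\{\beta_p,8\pi\}=\min\{\beta_p^*,8\pi\}$. This function is lower semi-continuous, since $\beta_p^*(v,m)\leqslant L$ in both alternatives. It is upper semi-continuous by the last statement of Theorem~\ref{thm:smooth}.
\end{proof}

To apply Theorem~\ref{thm:main}, one competitor of energy below $8\pi$ suffices. The next theorem provides explicit constraints for which there is one in every genus, and shows that $8\pi$ cannot be replaced by a larger number. Let $Q:=\{(x,z)\in\R^2\times\R:|x|=\cosh z\}$ be the catenoid. For $y\in\R^3\setminus Q$, let $\vP_y$ be the closure of its image under the inversion $\xi\mapsto(\xi-y)/|\xi-y|^2$. This is a sphere with one double point.

\begin{theorem}\label{thm:range}
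Suppose $p\geqslant0$. Then:
\begin{enumerate}
\item $(v(\vP_y),m(\vP_y))\in\U_p$ for every $y\in\R^3\setminus Q$;
\item $\beta_p(1/\sqrt2,\sqrt2)=8\pi$, and this infimum is not attained.
\end{enumerate}
\end{theorem}

\begin{proof}
The set enclosed by $\vP_y$ is not a ball, so $0<v(\vP_y)<1$. The first statement thus follows from Lemma~\ref{lem:cat} and the identity $\min\{\beta_p,8\pi\}=\min\{\beta_p^*,8\pi\}$. For the second, note that $\W\geqslant\M^2/\A=4\pi m^2$, with equality only if $H$ is constant. An embedding with $m=\sqrt2$ therefore has $\W>8\pi$, by Alexandrov's theorem. Lemma~\ref{lem:two} gives $\beta_p(1/\sqrt2,\sqrt2)\leqslant8\pi$.
\end{proof}

\begin{remark}
Let $y=(x_0,\tau\log|x_0|)$ with $\tau\neq\pm1$ and $|x_0|\to\infty$. Seen from $y$ at scale $\log|x_0|$, the catenoid tends to two parallel planes. So $\vP_y$, rescaled, tends to two touching spheres, and all ratios of radii occur. Hence the closure of every $\U_p$ contains the whole curve \eqref{limitcurve}. We do not determine $\U_p$ exactly. Apart from Theorem~\ref{thm:range}, we make no claim about minimisers outside $\U_p$.
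\end{remark}

The \emph{area-difference elasticity model} \cite{MSWD94} replaces the constraint on $m$ by a penalty $F(m)=\kappa(m-m_0)^2$ with $\kappa>0$. It is covered by the following consequence of Theorem~\ref{thm:main}.

\begin{corollary}
Suppose $p\geqslant0$, $0<v<1$, and $F:\R\to[0,\infty]$ is lower semi-continuous. If the infimum of $\W(\vP)+F(m(\vP))$ over smooth embeddings of $\Sigma_p$ with $v(\vP)=v$ is less than $8\pi$, then it is attained.
\end{corollary}

\begin{proof}
Along a minimising sequence we have $4\pi m(\vP_k)^2\leqslant\W(\vP_k)$, so we may assume $m(\vP_k)\to m$. By Theorem~\ref{thm:main}, $\beta_p(v,m)\leqslant\liminf\W(\vP_k)<8\pi$. The solution of Problem~\ref{prob} for $(v,m)$ is then a minimiser.
\end{proof}

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $\Sigma=\Sigma_p$ and fix a smooth metric $g_0$ on it. Primes on functionals denote Fr\'echet derivatives. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Polar coordinates in $\R^2$ are $(r,\theta)$. On the graph of a function $\varphi$ with $|\nabla\varphi|\leqslant1$, oriented upwards, we have $d\mu=(1+O(|\nabla\varphi|^2))\,dx$ and
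\begin{equation}\label{graph}
H\,d\mu=\bigl(-\tfrac12\Delta\varphi+O(|\nabla\varphi|^2|\nabla^2\varphi|)\bigr)dx,\qquad
H^2d\mu=\bigl(\tfrac14(\Delta\varphi)^2+O(|\nabla\varphi|^2|\nabla^2\varphi|^2)\bigr)dx .
\end{equation}

\subsection{Weak immersions}

Let $X:=W^{2,2}\cap W^{1,\infty}(\Sigma,\R^3)$. A \emph{weak immersion} is a map $\vP\in X$ whose induced metric satisfies $g_{\vP}\geqslant cg_0$ for some $c>0$. It is \emph{conformal} if $g_{\vP}$ is conformal to a smooth metric. The weak immersions form an open subset $\E_p$ of $X$, on which $\W$ and $\C$ are smooth. The normal $\vn$ is determined by an orientation of $\Sigma$. The shape operator $S\in L^2$ is defined by $d\vn=d\vP\circ S$. Its eigenvalues are $\kappa_1\geqslant\kappa_2$, and $S^\circ$ is its traceless part. For a symmetric endomorphism $B$ of the tangent plane, $B^{\cof}$ has the same eigenvectors with the eigenvalues interchanged.

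Since $d\vP$ has vanishing mean oscillation, mollification yields smooth immersions $\vP_j\to\vP$ in $W^{2,2}$ with $C^{-1}g_0\leqslant g_{\vP_j}\leqslant Cg_0$, see \cite{KL12}. Integrals of continuous functions of $(\vP,d\vP,S)$ with at most quadratic growth in $S$ converge along this sequence. This is what we mean by \emph{approximation}. For instance, the Gauss--Bonnet theorem holds in $\E_p$, so that
\begin{equation}\label{GB}
\W=\frac12\int|S^\circ|^2\,d\mu+4\pi(1-p).
\end{equation}
The integrand $|S^\circ|^2d\mu$ is pointwise invariant under M\"obius transformations.

Suppose instead that $\vP_k\rightharpoonup\vP$ only weakly in $W^{2,2}$ on a compact domain, with $C^{-1}g_0\leqslant g_{\vP_k}\leqslant Cg_0$. Then $d\vP_k$ converges strongly in $L^2$ and $S_k$ weakly. So $\A$, $\V$ and $\M$ converge, while $\int H^2d\mu$ and $\int|S^\circ|^2d\mu$ are lower semi-continuous.

\subsection{First variations}

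For $\vec a,\vec b,\vec c\in W^{1,2}\cap L^\infty(\Sigma,\R^3)$, let
\[
T(\vec a,\vec b,\vec c):=\int_\Sigma\vec a\cdot(\partial_1\vec b\times\partial_2\vec c+\partial_1\vec c\times\partial_2\vec b)\,dx^1\wedge dx^2 .
\]
By Stokes' theorem, $T$ is symmetric in all three arguments. The classical first variation formulas extend by approximation to $\vP\in\E_p$ and $\vw\in X$:
\begin{equation}\label{first}
\begin{gathered}
\V'\vw=\int\vn\cdot\vw\,d\mu=\tfrac12T(\vw,\vP,\vP),\qquad
\A'\vw=\int2H\,\vn\cdot\vw\,d\mu=T(\vw,\vP,\vn),\\
\M'\vw=\int K\,\vn\cdot\vw\,d\mu=\tfrac12T(\vw,\vn,\vn).
\end{gathered}
\end{equation}
Taking $\vw=\vP$ gives Minkowski's formulas $\int H\,\vP\cdot\vn\,d\mu=\A$ and $\int K\,\vP\cdot\vn\,d\mu=\M$.

\subsection{Li--Yau and Heintze--Karcher inequalities}

By Li and Yau \cite{LY82}, a smooth immersion with $\W<8\pi$ is an embedding. If also $\V>0$, then $\vn$ is its outer normal. The points with a supporting plane then give
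\begin{equation}\label{Kplus}
\int\kappa_1^+\kappa_2^+\,d\mu\geqslant4\pi .
\end{equation}
Moreover, let $R$ exceed the diameter. Each enclosed point is of the form $\vP-t\vn$ with $0<t\leqslant\min\{1/\kappa_1^+,R\}$, as one sees by taking a nearest point of the surface. Hence, as in \cite{MR91},
\[
\V\leqslant\int\int_0^{\min\{1/\kappa_1^+,R\}}(1-t\kappa_1)(1-t\kappa_2)\,dt\,d\mu .
\]
By approximation, both inequalities hold for all $\vP\in\E_p$ with $\W<8\pi$ and $\V>0$. If in addition $\kappa_1$ is bounded below by a positive constant, we take $R$ large and get
\begin{equation}\label{HK}
3\V\leqslant\int\frac{3\kappa_1-\kappa_2}{2\kappa_1^2}\,d\mu .
\end{equation}

\subsection{Known compactness and regularity results}

We use the following three theorems.

\begin{theorem}[{\cite[Theorem 3.3 and Section 2.2]{MS20}}]\label{MScomp}
Suppose $\vP_k$ are smooth conformal immersions of $\Sp$ with area $4\pi$ and bounded Willmore energy, whose images contain the origin. Then, after passing to a subsequence, there are finitely many weak branched conformal immersions $\vec\xi^{\,i}$ of $\Sp$ such that
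\[
\sum_i\W(\vec\xi^{\,i})\leqslant\liminf_{k\to\infty}\W(\vP_k),\qquad\sum_i\C(\vec\xi^{\,i})=\lim_{k\to\infty}\C(\vP_k).
\]
Each of them has $\W(\vec\xi^{\,i})\geqslant4\pi$, and belongs to $\E_0$ if $\W(\vec\xi^{\,i})<8\pi$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.3]{MS20}}]\label{MSreg}
Suppose $\vP\in\E_p$ is conformal and $\W'(\vP)=\lambda\cdot\C'(\vP)$ for some $\lambda\in\R^3$. Then $\vP$ is smooth.
\end{theorem}

In \cite{MS20} the coefficients of area and volume are given a sign, which is not used in the proof.

\begin{theorem}[\cite{KS12}]\label{KS}
Suppose $p\geqslant1$, $\delta>0$, and $\vP_k$ are smooth immersions of $\Sigma_p$ with $\W(\vP_k)\leqslant8\pi-\delta$. Then, after passing to a subsequence and reparametrising, there are M\"obius transformations $\Theta_k$ such that $\Theta_k\circ\vP_k$ induces the metric $e^{2u_k}g_k$, where $u_k$ is uniformly bounded and $g_k$ converges smoothly to a metric.
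\end{theorem}

The threshold in \cite{KS12} is the minimum of $8\pi$ and of the numbers $4\pi+\sum(\bar\beta_{p_i}-4\pi)$, where $\sum p_i=p$ and $1\leqslant p_i<p$. It equals $8\pi$, because $\bar\beta_{p_i}\geqslant2\pi^2$ by \cite{MN14}.

\section{Existence of minimisers}

In this section we show that below $8\pi$ all three constraints pass to the limit, and that the genus can be lost in only one way. For the constraint on $v$ alone, such an alternative goes back to \cite{KMR14}.

\begin{lemma}[Uniform injectivity]\label{lem:inj}
Suppose $\vP_k$ are smooth immersions of $\Sigma$, bounded in $W^{2,2}$, with $C^{-1}g_0\leqslant g_{\vP_k}\leqslant Cg_0$ and $\W(\vP_k)\leqslant8\pi-\delta$. Then there is $c>0$ such that $|\vP_k(x)-\vP_k(x')|\geqslant c\dist(x,x')$ for all $k$, $x$ and $x'$.
\end{lemma}

\begin{proof}
Following \cite{Sim93}, we insert $\vec Y=\vP/\max\{|\vP|,r\}^2$ in the first variation of area of a closed surface. This gives
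\begin{equation}\label{mono}
\tfrac14\W(\vP)=\int\bigl(\tfrac12H-\vec Y\cdot\vn\bigr)^2d\mu+I_r(\vP),\qquad I_r(\vP):=\int_{\{|\vP|<r\}}\frac{r^2-(\vP\cdot\vn)^2}{r^4}\,d\mu .
\end{equation}
The integrand of $I_r$ is non-negative.

If the lemma fails, then along a subsequence there are $x_k\neq x_k'$ with $|\vP_k(x_k)-\vP_k(x_k')|=o(\ell_k)$, where $\ell_k=\dist(x_k,x_k')$. Take disjoint discs about $x_k$ and $x_k'$ whose radius is a small fixed multiple of $\ell_k$. Rescale both discs to unit size, and rescale $\vP_k-\vP_k(x_k)$ by the same factor. The resulting maps subconverge weakly in $W^{2,2}$ to weak immersions $\vec F_1,\vec F_2$ of the unit disc with $\vec F_i(0)=0$. By \eqref{mono} and Fatou's lemma,
\[
I_r(\vec F_1)+I_r(\vec F_2)\leqslant2\pi-\delta/4\qquad\text{for all }r>0 .
\]
As $r\to0$, the maps $\vec F_i(r\,\cdot)/r$ are uniformly Lipschitz and their Hessians tend to zero in $L^2_{\mathrm{loc}}$. So they subconverge to injective linear maps, for which $I_1=\pi$. Thus $\liminf_{r\to0}I_r(\vec F_i)\geqslant\pi$, a contradiction.
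\end{proof}

\begin{theorem}[Compactness below $8\pi$]\label{thm:compact}
Suppose $\vP_k\in\E_p$, $\W(\vP_k)\to L<8\pi$, $v(\vP_k)\to v>0$ and $m(\vP_k)\to m$.

Then, there is a weak immersion $\vP$ with $v(\vP)=v$ and $m(\vP)=m$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $\vP\in\E_p$ is conformal and $\W(\vP)\leqslant L$;
\item[(b)] $p\geqslant1$, $\vP\in\E_0$ and $\W(\vP)+\bar\beta_p-4\pi\leqslant L$.
\end{enumerate}
\end{theorem}

\begin{proof}
By approximation, we may assume that the $\vP_k$ are smooth embeddings. We always orient them by the outer normal, so that $v$ and $m$ are invariant under all similarities. We pass to subsequences without mention.

If $p=0$, we normalise, reparametrise conformally and apply Theorem~\ref{MScomp}. As $L<8\pi$, there is exactly one bubble and it belongs to $\E_0$. This is (a).

Let $p\geqslant1$ and let $\vec\Xi_k:=\Theta_k\circ\vP_k$ be as in Theorem~\ref{KS}, with $g_k\to g_0$. Since $\Delta_{g_k}\vec\Xi_k$ is bounded in $L^2$, we have $\vec\Xi_k\rightharpoonup\vec\Xi\in\E_p$ in $W^{2,2}$ after translations. Let $y_k:=\Theta_k(\infty)$ and $d_k:=\dist(y_k,\vec\Xi_k(\Sigma))\in(0,\infty]$. If $d_k$ stays away from zero, the conformal factor of $\Theta_k^{-1}$ has bounded logarithmic oscillation on $\vec\Xi_k(\Sigma)$. Then $\vP_k$ itself, suitably scaled and translated, satisfies the same bounds as $\vec\Xi_k$. Its weak limit gives (a).

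Assume now that $d_k\to0$, and let $d_k$ be attained at $a_k\to a\in\Sigma$. Up to a similarity,
\[
\vP_k=d_k\,\frac{\vec\Xi_k-y_k}{|\vec\Xi_k-y_k|^2},\qquad\text{so that }|\vP_k|\leqslant1 .
\]
By Lemma~\ref{lem:inj}, $|\vec\Xi_k-y_k|$ is uniformly comparable to $d_k+\dist(\cdot,a_k)$. Hence $|d\vP_k|$ is uniformly comparable to $d_k/(d_k+\dist(\cdot,a_k))^2$.

Therefore the maps $z\mapsto\vP_k(\exp_{a_k}(d_kz))$ converge weakly in $W^{2,2}_{\mathrm{loc}}(\R^2)$ to a conformal map $\vP$ with $|\nabla\vP|$ comparable to $(1+|z|^2)^{-1}$ and $\W(\vP)\leqslant L$. Viewed on $\Sp=\R^2\cup\{\infty\}$, it is Lipschitz, has a non-degenerate metric, and its Laplacian lies in $L^2$. So $\vP\in\E_0$.

The part $P_{k,R}:=\Sigma\setminus B_{Rd_k}(a_k)$ has area at most $C/R^2$ with respect to $\vP_k$. As in \cite{MS20}, H\"older's inequality gives
\[
\int_{P_{k,R}}|H_k|\,d\mu_k\leqslant\frac CR,\qquad\int_{P_{k,R}}|\vP_k\cdot\vn_k|\,d\mu_k\leqslant\frac C{R^2}.
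\]
Letting first $k\to\infty$ and then $R\to\infty$, we get $\C(\vP_k)\to\C(\vP)$.

Finally, we use the lower semi-continuity of $\int|S^\circ|^2d\mu$ for $\vP_k$ on $B_{Rd_k}(a_k)$ and for $\vec\Xi_k$ on $\Sigma\setminus B_\varepsilon(a)$. These sets are disjoint for large $k$. Letting $R\to\infty$ and $\varepsilon\to0$, we infer from \eqref{GB} that $L\geqslant\W(\vec\Xi)+\W(\vP)-4\pi$. Since $\W(\vec\Xi)\geqslant\bar\beta_p$ by approximation, this is (b).
\end{proof}

\section{Regularity of minimisers}\label{sec:reg}

In Lemmas \ref{lem:second}--\ref{lem:indef}, $\vP\in\E_p$ satisfies $\W<8\pi$ and $\V>0$, its mean curvature is not constant, and $1,H,K$ are linearly dependent. Thus there are $s,q\in\R$ with
\begin{equation}\label{Weingarten}
K-2sH+q=0\qquad\text{almost everywhere}.
\end{equation}
We define
\[
\Psi:=\M-s\A+q\V,\qquad B:=S-s\,\mathrm{Id},\qquad\vN:=\vn-s\vP,\qquad D:=s^2-q,
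\]
and $Z:=\ker\A'(\vP)\cap\ker\V'(\vP)\subset X$. Equation \eqref{Weingarten} says that $\det B=D$, and also that $\Psi'(\vP)=0$. The functionals $\A'(\vP)$ and $\V'(\vP)$ are independent. So we can fix smooth fields $\vec e_1,\vec e_2$ dual to them.

Our aim is to show that $\Psi''$ takes both signs on $Z$. Second order variations are a known way to deal with degenerate constraints, see \cite{Ava85}. For the Willmore energy with fixed conformal class they were used in \cite{KS13}.

\begin{lemma}[Second variation]\label{lem:second}
For $\vw\in X$ and $\omega:=\vn\cdot d\vw$, there holds
\begin{equation}\label{second}
\Psi''(\vw,\vw)=\int B^{\cof}(\omega,\omega)\,d\mu-s\,T(\vw,\vw,\vN)-D\,T(\vw,\vw,\vP).
\end{equation}
If $B$ has a positive (negative) eigenvalue on a set of positive measure, then $\Psi''$ takes a positive (negative) value on $Z$.
\end{lemma}

\begin{proof}
By \eqref{first}, $\Psi'\vw=\frac12T(\vw,\vN,\vN)-\frac D2T(\vw,\vP,\vP)$ at every weak immersion. We differentiate along $\vP+t\vw$. The derivative $\dot{\vn}$ of the normal lies in $W^{1,2}\cap L^\infty$, and
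\[
\Psi''(\vw,\vw)=T(\dot{\vn},\vw,\vN)-s\,T(\vw,\vw,\vN)-D\,T(\vw,\vw,\vP).
\]
In an orthonormal principal frame $\vec\tau_1,\vec\tau_2$ we have $\dot{\vn}=-\omega_1\vec\tau_1-\omega_2\vec\tau_2$ and $\partial_i\vN=(\kappa_i-s)\vec\tau_i$. So the integrand of the first term is $(\kappa_2-s)\omega_1^2+(\kappa_1-s)\omega_2^2$. This proves \eqref{second}.

Suppose that $B$, and hence $B^{\cof}$, has a positive eigenvalue on a set of positive measure. Then there are a chart, a linear function $\ell$ in it, a vector $\vec c\in\R^3$ and a smooth cut-off $\zeta$ such that
\[
J:=\int\zeta^2(\vec c\cdot\vn)^2B^{\cof}(d\ell,d\ell)\,d\mu>0 .
\]
The fields $\vw_j:=j^{-1}\zeta\sin(j\ell)\,\vec c$ are uniformly Lipschitz and tend to zero uniformly. By \eqref{second} and the Riemann--Lebesgue lemma, $\Psi''(\vw_j,\vw_j)\to J/2$. Moreover $\A'\vw_j\to0$ and $\V'\vw_j\to0$. The form \eqref{second} is continuous for the $W^{1,4}$ norm. So subtracting small multiples of $\vec e_1,\vec e_2$ yields elements of $Z$ on which $\Psi''$ is positive. The negative case is the same.
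\end{proof}

The next lemma is a weak version of classical rigidity theorems for elliptic Weingarten surfaces. The proof uses integral formulas only.

\begin{lemma}[The semi-definite case]\label{lem:semi}
Suppose that $B\geqslant0$ almost everywhere, or that $B\leqslant0$ almost everywhere. Then $\kappa_1=s>0$ almost everywhere. In particular, $D=0$.
\end{lemma}

\begin{proof}
We have $D\geqslant0$. Let $h:=s+\sqrt D$ if $B\geqslant0$, and $h:=s-\sqrt D$ if $B\leqslant0$. Let $h':=2s-h$, so that $q=hh'$. In both cases $\kappa_1\geqslant h\geqslant\kappa_2$, and hence $h>0$ by \eqref{Kplus}. Note that $\kappa_1=\kappa_2$ cannot hold almost everywhere, as $H$ would then equal $h$.

Substituting $q=2sH-K$, one verifies the pointwise identity
\[
q\,\frac{3\kappa_1-\kappa_2}{2\kappa_1^2}-(2s-H)=\frac{(\kappa_1-s)(\kappa_1-\kappa_2)^2}{2\kappa_1^2}.
\]
From $\Psi'\vP=0$ we get
\begin{equation}\label{virial}
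\M-2s\A+3q\V=0 .
\end{equation}
Therefore
\begin{equation}\label{key}
q\Bigl(\int\frac{3\kappa_1-\kappa_2}{2\kappa_1^2}\,d\mu-3\V\Bigr)=\int\frac{(\kappa_1-s)(\kappa_1-\kappa_2)^2}{2\kappa_1^2}\,d\mu ,
\end{equation}
and the bracket is non-negative by \eqref{HK}.

\emph{Case 1: $B\leqslant0$.} Here $h'\geqslant s\geqslant h>0$, so $q>0$. The two sides of \eqref{key} have opposite signs, and thus $(\kappa_1-s)(\kappa_1-\kappa_2)=0$ almost everywhere. If $D>0$, then $\kappa_1\neq s$ and so $\kappa_1=\kappa_2$, which is excluded. Hence $D=0$ and $\kappa_1=s$, as claimed.

\emph{Case 2: $B\geqslant0$ and $q\leqslant0$.} Again both sides of \eqref{key} vanish. Now $\kappa_1=s$ forces $\kappa_2=s$. So $\kappa_1=\kappa_2$ almost everywhere, and this case does not occur.

\emph{Case 3: $B\geqslant0$ and $q>0$.} Here $0<h'\leqslant s\leqslant\kappa_2$. So $K>0$ and $p=0$. Translate $\vP$ so that $\int\vN K\,d\mu=0$. We claim that
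\begin{equation}\label{support}
\vN\cdot\vn\geqslant0\qquad\text{almost everywhere}.
\end{equation}
Fix $e\in\Sp$ and a smooth function $\psi\geqslant0$ on $[-1,1]$, and let $\tilde\psi(t):=((1-t^2)\psi(t))'$. On a smooth surface, the Codazzi equation gives $\Div(\psi(\vn\cdot e)S^{\cof}e^\top)=\tilde\psi(\vn\cdot e)K$. Also $\nabla(\vN\cdot e)=Be^\top$. Integrating by parts and using approximation, we obtain
\[
\int(\vN\cdot e)\,\tilde\psi(\vn\cdot e)K\,d\mu=-\int\psi(\vn\cdot e)\,\langle Be^\top,S^{\cof}e^\top\rangle\,d\mu\leqslant0 ,
\]
since $B$ and $S^{\cof}$ commute and are non-negative. Let $\phi_\varepsilon\geqslant0$ be smooth, non-decreasing and supported in $[1-\varepsilon,1]$, with integral $2$. The function $\int_{-1}^t(1-\phi_\varepsilon)$ is concave and vanishes at $\pm1$. So we may take $\tilde\psi=1-\phi_\varepsilon$, and get
\begin{equation}\label{average}
\int(\vN\cdot e)\,\phi_\varepsilon(\vn\cdot e)K\,d\mu\geqslant0 .
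\end{equation}
By approximation, $\vn$ pushes $K\mu$ forward to the area measure of $\Sp$. As $K>0$, the area formula shows that $\vn$ is injective on a set of full measure. Hence $\vN=\vec Y\circ\vn$ for a bounded measurable map $\vec Y$ on $\Sp$. Letting $\varepsilon\to0$ in \eqref{average} gives $\vec Y(e)\cdot e\geqslant0$ at the Lebesgue points of $\vec Y$. This proves \eqref{support}.

Thus $s\,\vP\cdot\vn\leqslant1$, and so $h'\,\vP\cdot\vn\leqslant1$. Moreover $H\geqslant h$. By Minkowski's formula and \eqref{virial},
\[
\int(H-h)(1-h'\,\vP\cdot\vn)\,d\mu=0 .
\]
So $h'\,\vP\cdot\vn=1$ almost everywhere on $E:=\{H>h\}$. The differential of a Sobolev function vanishes almost everywhere on each level set. Hence $\vP\cdot d\vn=0$ on $E$. As $S$ is invertible, $h'\vP=\vn$ on $E$. Differentiating once more gives $H=h'\leqslant h$ almost everywhere on $E$. So $E$ is a null set and $H$ is constant. This case does not occur either.
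\end{proof}

The surfaces left over by Lemma~\ref{lem:semi} are tubes, in a weak sense. On them we test with conformal vector fields.

\begin{lemma}[Indefiniteness]\label{lem:indef}
The form $\Psi''$ takes both positive and negative values on $Z$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:second} and \ref{lem:semi}, and after scaling, we may assume $\kappa_1=s=1$ and $D=0$. The set $E:=\{\kappa_2<1\}$ has positive measure, so Lemma~\ref{lem:second} provides a negative value. Let $\vg:=\vP-\vn=-\vN$. Its differential has rank one on $E$ and vanishes elsewhere.

\emph{Step 1: Conformal fields.} For an affine function $\phi(\xi)=c+e\cdot\xi$ on $\R^3$, let $\vec X(\xi):=\phi(\xi)\xi-\frac12|\xi|^2e$. The flow $F_t$ of $\vec X$ consists of M\"obius transformations, with conformal factor $1+t\phi+O(t^2)$. Under this flow the principal curvatures change at the rate $e\cdot\vn-\phi(\vP)\kappa_i$. So $\det(S-\mathrm{Id})$, which vanishes at $t=0$, changes at the rate $(1-\kappa_2)\phi(\vg)$. By \eqref{first},
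\[
\frac d{dt}\Psi(F_t\circ\vP)=\int\det(S_t-\mathrm{Id})\,\vec X\cdot\vn_t\,d\mu_t .
\]
Since $\Psi'(\vP)=0$, it follows for $\vw:=\vec X\circ\vP$ that
\[
\Psi''(\vw,\vw)=\int(1-\kappa_2)\,\phi(\vg)\,\vec X(\vP)\cdot\vn\,d\mu .
\]
Expanding $\vP=\vg+\vn$ gives $\vec X(\vP)\cdot\vn=\phi(\vg)+(\vec X(\vg)+\frac12e)\cdot\vn$. For every smooth $\vec Y:\R^3\to\R^3$ we have
\[
\int(1-\kappa_2)\,\vec Y(\vg)\cdot\vn\,d\mu=T(\vec Y\circ\vg,\vg,\vP)=T(\vP,\vg,\vec Y\circ\vg)=0,
\]
because $d\vg$ has rank at most one. Taking $\vec Y=\phi\,(\vec X+\frac12e)$, we conclude that
\[
\Psi''(\vw,\vw)=\int(1-\kappa_2)\,\phi(\vg)^2\,d\mu .
\]
The functions $\phi$ with $\vw\in Z$ form a space of dimension at least two. So we are done, unless two independent affine functions vanish at $\vg$ almost everywhere on $E$.

\emph{Step 2: The straight case.} In the remaining case, $\vg$ takes values in a line almost everywhere on $E$. Let $e$ be its direction. On $E$, the range of $d\vg$ is the principal direction of $\kappa_2$, and it equals $\R e$. So $\vn\cdot e=0$ there, and differentiating gives $\kappa_2=0$ almost everywhere on $E$. Hence $S$ is bounded and $\vn$ is Lipschitz.

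For smooth $f:\R^3\to\R$, the field $\vw:=f(\vg)\vn$ is therefore Lipschitz. We evaluate the right hand side of \eqref{second} on it. The form $\omega=d(f\circ\vg)$ vanishes in the principal direction of $\kappa_1$, so the first term is zero. What is left is
\[
T(\vw,\vw,\vg)=\int(1-\kappa_2)f(\vg)^2\,d\mu .
\]
The push forward of $(1-\kappa_2)\mu$ under $\vg$ is non-zero. It has no atoms, as $d\vg\neq0$ on $E$. So this form is positive definite on some three-dimensional space of functions $f$. One non-zero $f$ in that space satisfies $\int\vn\cdot\vw\,d\mu=\int H\,\vn\cdot\vw\,d\mu=0$. We approximate $\vw$ in $W^{1,4}$ by smooth fields and correct them with $\vec e_1,\vec e_2$. This gives an element of $Z$ on which $\Psi''$ is positive.
\end{proof}

\begin{theorem}[Smoothness of minimisers]\label{thm:smooth}
Suppose $\vP\in\E_p$ is conformal, $\W(\vP)<8\pi$, $0<v(\vP)<1$, and $\vP$ minimises $\W$ in $\E_p$ among the maps with the same value of $\C$.

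Then, $\vP$ is a smooth embedding. Moreover, $\C$ maps each neighbourhood of $\vP$ in $\E_p$ onto a neighbourhood of $\C(\vP)$.
\end{theorem}

\begin{proof}
Suppose $H$ were constant. Then the equation $\Delta\vP=-2H\,\partial_1\vP\times\partial_2\vP$ would make $\vP$ smooth, hence embedded, hence a round sphere by Alexandrov's theorem. This contradicts $v<1$. If $1,H,K$ are independent, then $\C'(\vP)$ is onto. Both statements then follow from the implicit function theorem, Theorem~\ref{MSreg} and the Li--Yau inequality. So we may assume \eqref{Weingarten}.

Call $\vec z\in Z$ a \emph{regular null vector} if $\Psi''(\vec z,\vec z)=0$ and $\Psi''(\vec z,\vec z\,')\neq0$ for some $\vec z\,'\in Z$. Given such vectors, let
\[
\vP_{t,\xi,\tau}:=\vP+t(\vec z+\xi_1\vec e_1+\xi_2\vec e_2+\tau\vec z\,').
\]
Denote by $\delta$ the increment from $\vP$ to $\vP_{t,\xi,\tau}$. The map $(t^{-1}\delta\A,\,t^{-1}\delta\V,\,t^{-2}\delta\Psi)$ extends smoothly to $t=0$ and vanishes at $(t,\xi,\tau)=0$. There, its Jacobian in $(\xi,\tau)$ is triangular with diagonal entries $1$, $1$ and $\Psi''(\vec z,\vec z\,')$. So there is a smooth curve through $\vP$ with velocity $\vec z$ on which $\C$ is constant. By minimality, $\W'\vec z=0$. At the points of the curve with small $t\neq0$, the differential $\C'$ is onto. This yields the last statement of the theorem, provided that a regular null vector exists.

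By Lemma~\ref{lem:indef}, there are $\vec z_\pm\in Z$ with $\Psi''(\vec z_\pm,\vec z_\pm)=\pm1$ and $\Psi''(\vec z_+,\vec z_-)=0$. Then $\vec z_+\pm\vec z_-$ are regular null vectors. If $\vec z_0\in Z$ is $\Psi''$-orthogonal to both, then $\vec z_0+a_+\vec z_++a_-\vec z_-$ is a regular null vector for suitable $(a_+,a_-)\neq0$. So the regular null vectors span $Z$, and $\W'=0$ on $Z$. Thus $\W'$ is a linear combination of $\A'$ and $\V'$. We conclude by Theorem~\ref{MSreg} and the Li--Yau inequality.
\end{proof}

For smooth spheres the constraints are in fact never degenerate. The last part of the proof is a theorem of Shiohama and Takagi \cite{ST70}. We include the short argument.

\begin{lemma}\label{lem:sphere}
Suppose $\vP$ is a smooth embedding of $\Sp$ with $\W<8\pi$ which is not a round sphere. Then $1,H,K$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise \eqref{Weingarten} holds, since $H$ is not constant. There is an umbilic point, so $D\geqslant0$. If $D>0$, then $B$ is definite with a fixed sign, contrary to Lemma~\ref{lem:semi}. So $D=0$, and $s\neq0$ as $K$ does not vanish identically.

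On the non-empty open set $U:=\{B\neq0\}$, the principal curvatures are $s$ and some $k\neq s$. Let $\vec\tau$ be a local unit principal field for $s$ and let $b:=\Div\vec\tau$. By the Codazzi and Gauss equations, the integral curves of $\vec\tau$ are geodesics, along which $k'=(s-k)b$ and $b'+b^2=-sk$. Hence $f:=s/(s-k)$ satisfies $f''=s^2(1-f)$, that is, $f=1+c\cos(st+t_0)$. As $f$ is bounded, the curves never leave $U$. As $f$ never vanishes, $|c|<1$. So $|s-k|>|s|/2$ on $U$. Then $U$ is also closed, and there is no umbilic point. This is a contradiction.
\end{proof}

\section{Comparison surfaces}\label{sec:comp}

In this section we prove the three upper bounds used in the introduction. Each time we modify a surface near one point and then restore the constraints elsewhere.

\begin{lemma}[Restoring the constraints]\label{lem:correct}
Suppose $\vP$ is a weak immersion of a closed, possibly disconnected surface. Let $U$ be an open set on which $\vP$ is smooth and $1,H,K$ are linearly independent. Then there are a compact set $U'\subset U$ and $\lambda\in\R^3$ with the following property.

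Let $\vP^*$ be a weak immersion of any closed oriented surface which agrees with $\vP$ near $U'$, and let $\eta:=\C(\vP^*)-\C(\vP)$ be small enough. Then a smooth deformation of size $O(|\eta|)$, supported in $U'$, turns $\vP^*$ into a map $\vP^{**}$ with
\[
\C(\vP^{**})=\C(\vP),\qquad\W(\vP^{**})=\W(\vP^*)-\lambda\cdot\eta+O(|\eta|^2).
\]
The constants do not depend on $\vP^*$. If $\vP$ is a Willmore surface on $U$, then $\lambda=0$.
\end{lemma}

\begin{proof}
By \eqref{first}, there are smooth fields $\vw_1,\vw_2,\vw_3$, compactly supported in $U$, which are dual to the components of $\C'$. Let $\lambda_i:=\W'\vw_i$. Adding $\sum t_i\vw_i$ changes $\C$ by $t+O(|t|^2)$ and $\W$ by $\lambda\cdot t+O(|t|^2)$. These changes do not depend on $\vP^*$. Now apply the inverse function theorem.
\end{proof}

The next proof uses the connected sum of Bauer and Kuwert \cite{BK03}. It was adapted to a constraint on $v$ in \cite{MS23} and to a constraint on $m$ in \cite{SW25}. The defect in $\M$ has the same order as the gain in energy, so its sign has to be chosen.

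\begin{theorem}[Strict inequality]\label{thm:strict}
Suppose $p\geqslant1$, and $\vP$ is a smooth embedding of $\Sp$ with $\W<8\pi$ which is not a round sphere. Then there is a smooth immersion of $\Sigma_p$ with the same value of $\C$ and with Willmore energy less than $\W(\vP)+\bar\beta_p-4\pi$.
\end{theorem}

\begin{proof}
Near a non-umbilic point, after a rigid motion, $\vP$ is the upward oriented graph of
\[
u=b\,r^2\cos2\theta+c\,r^2+O(r^3),\qquad b>0 .
\]
By Lemma~\ref{lem:sphere}, we can apply Lemma~\ref{lem:correct} on the complement of this point. Let $\lambda\in\R^3$ be the resulting vector.

Invert a minimiser for $\bar\beta_p$ at one of its non-umbilic points. This gives a complete surface $\Gamma$ of genus $p$ with $\W(\Gamma)=\bar\beta_p-4\pi$, see \cite{BK03}. After a rigid motion, $\Gamma$ is outside a compact set the graph of a function $f$ with
\[
|\nabla^j(f-b'\cos2\theta)|\leqslant Cr^{-1-j}\quad\text{for }j=0,1,2,\qquad b'>0 .
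\]
We orient $\Gamma$ upwards at infinity. By \eqref{graph} and the divergence theorem,
\[
\int_{\Gamma\cap\{r<R\}}H\,d\mu=M_\infty+O(1/R)
\]
for some $M_\infty\in\R$. Reflecting $\Gamma$ in the horizontal plane and rotating it by $\pi/2$ preserves $b'$ and reverses the sign of $M_\infty$. So we may assume $\lambda_3M_\infty\geqslant0$.

For small $\sigma>0$, let $r_1:=\sigma^{2/3}$, $r_2:=\sigma^{1/3}$, $\zeta(r):=1-\chi(r/r_1)$, and
\[
\tilde u:=\zeta u,\qquad\tilde f:=\chi(r/r_2)\,\sigma f(x/\sigma),\qquad\varphi:=\tilde u+\tilde f .
\]
Define $\vP^*$ by replacing the graph of $u$ over $\{r<2r_2\}$ with $\sigma\Gamma$ over $\{r\leqslant r_1\}$ and with the graph of $\varphi$ over the annulus $\Omega:=\{r_1\leqslant r\leqslant2r_2\}$. This is a smooth surface of genus $p$. On $\Omega$ we have $|\nabla^j\tilde u|\leqslant Cr^{2-j}$ and $|\nabla^j\tilde f|\leqslant C\sigma r^{-j}$ for $j\leqslant2$. It follows that
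\begin{equation}\label{errors}
\int_\Omega|\nabla\varphi|^2\bigl(1+|\nabla^2\varphi|^2\bigr)dx\leqslant C\bigl(r_2^4+\sigma^2|\log\sigma|+\sigma^4r_1^{-4}\bigr)=O(\sigma^{4/3}).
\end{equation}
In the rest of the proof, $\simeq$ means equality up to $O(\sigma^{4/3})$.

\emph{Step 1: The energy.} The term $\frac14\int_\Omega(\Delta\tilde u)^2$ equals the energy of the removed piece of $\vP$, up to $O(r_1^2+r_2^4)$. The term $\frac14\int_\Omega(\Delta\tilde f)^2$ equals the energy of $\sigma\Gamma\cap\{r>r_1\}$, up to $O(\sigma^2r_2^{-2}+\sigma^4r_1^{-4})$. So by \eqref{graph} and \eqref{errors},
\[
\W(\vP^*)\simeq\W(\vP)+\W(\Gamma)+\frac12\int_\Omega\Delta\tilde u\,\Delta\tilde f\,dx .
\]
In the last integral we replace $u$ and $f$ by their leading terms, with an error $O(\sigma r_2+\sigma^2/r_1)$. The term $cr^2$ drops out on integrating in $\theta$. Further, $\Delta(\zeta r^2\cos2\theta)=(r^2\zeta''+5r\zeta')\cos2\theta$ is supported in $\{r_1\leqslant r\leqslant2r_1\}$, and $\Delta\cos2\theta=-4r^{-2}\cos2\theta$. Hence
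\[
\frac12\int_\Omega\Delta\tilde u\,\Delta\tilde f\,dx\simeq-2\pi bb'\sigma\int(r\zeta''+5\zeta')\,dr=-8\pi bb'\sigma .
\]

\emph{Step 2: The constraints.} Both the old and the new piece have area $\simeq4\pi r_2^2$. Both lie in a cylinder of radius $2r_2$ and height $O(r_2^2)$. So $\A$ and $\V$ change by $O(\sigma^{4/3})$. By \eqref{graph} and \eqref{errors}, the total mean curvature over $\Omega$ is $\simeq-\frac12\int_\Omega\Delta\varphi$. The flux of $\nabla\varphi$ through the outer circle is that of $\nabla u$, and the flux through the inner circle is $O(\sigma^2/r_1)$. The part of $\sigma\Gamma$ over $\{r\leqslant r_1\}$ contributes $\sigma M_\infty+O(\sigma^2/r_1)$. Altogether,
\[
\eta=\C(\vP^*)-\C(\vP)\simeq(0,0,\sigma M_\infty).
\]

Lemma~\ref{lem:correct} now gives a surface with the constraints of $\vP$ and with energy
\[
\W(\vP)+\bar\beta_p-4\pi-(8\pi bb'+\lambda_3M_\infty)\,\sigma+O(\sigma^{4/3}).
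\]
It remains to take $\sigma$ small.
\end{proof}

The inverted catenoid was used as a comparison surface in \cite{Sch12}. Raising the genus by catenoidal bridges between two close sheets, while staying below $8\pi$, was done in \cite{KM23}. We need a version which is localised at the double point.

Let $x_j\in\R^2$ be finitely many equally spaced points on the circle $\{r=\rho\}$, and let $\varrho_j:=|x-x_j|$. Fix $\vartheta\in(0,1/4)$, depending only on their number, such that the discs $\{\varrho_j\leqslant2\vartheta\rho\}$ are disjoint. For $0<a<r_1<\vartheta\rho/2$ and $\varrho_j\geqslant a$, define
\begin{equation}\label{neck}
w_j:=a\,\chi\Bigl(\frac{\varrho_j}{\vartheta\rho}\Bigr)\log\frac{\varrho_j}\rho+a\,\chi\Bigl(\frac{\varrho_j}{r_1}\Bigr)\Bigl(\arcosh\frac{\varrho_j}a-\log\frac{2\varrho_j}a\Bigr).
\end{equation}
For $\varrho_j\leqslant r_1$, the graphs of $\pm(w_j+a\log(2\rho/a))$ together form a piece of a catenoid.

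\begin{lemma}[Inverted catenoids]\label{lem:cat}
Suppose $p\geqslant0$ and $y\in\R^3\setminus Q$. Then there is $\vP\in\E_p$ with $\C(\vP)=\C(\vP_y)$ and $\W(\vP)<8\pi$.
\end{lemma}

\begin{proof}
The surface $\vP_y$ belongs to $\E_0$ and has $\W=8\pi$ by \eqref{GB}. It is a smooth Willmore surface away from its double point. We first consider $y=0$. Near the origin, $\vP_0$ consists of the two oppositely oriented graphs of $\pm u$, where $u$ is radial and
\[
u=r^2\log(2/r)+O(r^4|\log r|^3),
\]
with the corresponding estimates for two derivatives. In particular, $\Delta u=4\log(2/r)-4+o(1)$.

\emph{Step 1: Construction.} Let $\Lambda\geqslant1$ be fixed below, and let $\rho$ be small depending on $\Lambda$. Put
\[
\ell:=\log(1/\rho),\qquad t:=\Lambda\rho^2\ell,\qquad r_1:=\rho^{5/4},\qquad r_2:=\rho^{9/8}.
\]
Let $a$ be the small solution of $a\log(2\rho/a)=t+u(\rho)$, so that $a=(\Lambda+1+o(1))\rho^2$. Let $\psi$ be a logarithmic cut-off, equal to $1$ on $[0,r_1]$ and to $0$ on $[r_2,\infty)$, with $|\psi^{(i)}(\varrho)|\leqslant C/(\ell\varrho^i)$ for $i=1,2$. With $p$ points $x_j$, define
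\[
\varphi:=u+\omega-\sum_j\psi(\varrho_j)\bigl(u-u(\rho)\bigr),\qquad\omega:=t\,\chi\Bigl(\frac r{\rho\ell}\Bigr)+\sum_jw_j .
\]
Then $\varphi=a\arcosh(\varrho_j/a)$ for $\varrho_j\leqslant r_1$, and $\varphi=u$ for $r\geqslant2\rho\ell$. Replacing the graphs of $\pm u$ by those of $\pm\varphi$ gives $\vP^*\in\E_p$.

\emph{Step 2: The energy.} Below, $C$ does not depend on $\Lambda$, while the terms $O(\cdot)$ and $o(\cdot)$ may. The catenoidal parts carry no energy. On the rest of $\{r<2\rho\ell\}$ we have $|\nabla\varphi|=O(\rho^{3/4})$ and $\int|\nabla^2\varphi|^2=O(\rho^{3/2})$. So the error in \eqref{graph} is $O(\rho^3)$, and the same holds for $u$.

On $\{r_1\leqslant\varrho_j\leqslant r_2\}$ we have $|\nabla u|\leqslant C\rho\ell$ and $|\nabla^2u|\leqslant C\ell$. Hence $|\Delta\varphi|\leqslant C(\ell+\rho/\varrho_j+a^3/\varrho_j^4)$, and these annuli contribute at most $C\rho^2\ell$ to $\int(\Delta\varphi)^2$.

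Outside the discs $\{\varrho_j\leqslant r_2\}$ we have $\varphi=u+\omega$. There, $\Delta\omega$ is supported in the disjoint annuli $\{\rho\ell\leqslant r\leqslant2\rho\ell\}$ and $\{\vartheta\rho\leqslant\varrho_j\leqslant2\vartheta\rho\}$, and
\[
\int(\Delta\omega)^2\leqslant C\Bigl(\frac{t^2}{\rho^2\ell^2}+\frac{a^2}{\rho^2}\Bigr)=O(\rho^2).
\]
The first annulus contributes $(-8\pi+o(1))t$ to $\int\Delta u\,\Delta\omega$, because $\Delta\log r=2\pi\delta_0$. On each of the others, $\Delta u=4\ell+O(1)$, $\int\Delta w_j=-2\pi a$ and $\int|\Delta w_j|\leqslant Ca$. So their contribution is negative. Adding up over both sheets,
\[
\W(\vP^*)\leqslant8\pi+(-8\pi\Lambda+C+o(1))\,\rho^2\ell .
\]
We fix $\Lambda$ so that $\W(\vP^*)\leqslant8\pi-\rho^2\ell$ for small $\rho$.

\emph{Step 3: The constraints.} We have $\vP_y=\Theta\circ\vP_0$ for a M\"obius transformation $\Theta$ which is smooth near the image of $\vP_0$. By \eqref{GB}, $\W(\Theta\circ\vP^*)=\W(\vP^*)$. The pieces in which $\Theta\circ\vP^*$ and $\vP_y$ differ have area $O(\rho^2\ell^2)$ and energy $O(\rho^2\ell^4)$. By H\"older's inequality,
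\[
|\C(\Theta\circ\vP^*)-\C(\vP_y)|=O(\rho^2\ell^3).
\]
Near the double point of $\vP_y$, $|H|$ grows like $|\log r|$ and $K$ like $|\log r|^2$. So $1,H,K$ are independent. We apply Lemma~\ref{lem:correct} away from the double point, with $\lambda=0$. This restores the constraints at the cost $O(\rho^4\ell^6)$, which is less than the gain $\rho^2\ell$.
\end{proof}

\begin{lemma}[Two equal spheres]\label{lem:two}
For every $p\geqslant0$, there holds $\beta_p(1/\sqrt2,\sqrt2)\leqslant8\pi$.
\end{lemma}

\begin{proof}
The values $(1/\sqrt2,\sqrt2)$ are those of two unit spheres, at which $\C'$ has rank one. We first move to a nearby pair of surfaces where it has rank three.

Consider radial graphs $(1+u(\xi))\xi$ over $\Sp$. At $u=0$, the first variation of $\A$ is $2\int u$. The functional $\A-2\V$ is critical there, with second variation $G(u,u):=\int|\nabla u|^2-2u^2$. Let $P(u):=\det(\nabla^2u+u\,\mathrm{Id})$. By \eqref{first}, the derivative of $\Psi:=\M-\A+\V$ at $tu$ in the direction $w$ is $t^2\int wP(u)+O(t^3)$. In particular, $\Psi$ changes only at third order.

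Choose a smooth function $u_0$ with $G(u_0,u_0)>0$ which vanishes on an open set. Then choose a constant $c\neq0$ such that $u:=u_0+c$ satisfies $G(u,u)=0$. On that open set, $\Delta u+2u=2c$ and $P(u)=c^2$. On the other hand, $\int P(u)=-\frac12G(u,u)=0$ by Bochner's formula. So $G(u,\cdot)\neq0$, and $P(u)$ is not constant.

Take the pair of graphs of $t(u+w_+)$ and $t(-u+w_-)$. Denote by $\delta$ the total increment from two unit spheres. The map
\[
\bigl(t^{-1}\delta\A,\ t^{-2}\delta(\A-2\V),\ t^{-3}\delta\Psi\bigr)
\]
extends smoothly to $t=0$. It vanishes at $t=0$, $w_\pm=0$, since its first and third components are odd in $u$ there and $G(u,u)=0$. Its differential in $(w_+,w_-)$ at this point is
\[
\Bigl(2\int(w_++w_-),\ G(u,w_+-w_-),\ \int(w_++w_-)P(u)\Bigr),
\]
which is onto. We apply the implicit function theorem on a three-dimensional space of smooth pairs $(w_+,w_-)$. For small $t\neq0$, we obtain two smooth strictly convex surfaces with the following properties. Their union has the same value of $\C$ as two unit spheres, $\C'$ is onto there, and the total energy tends to $8\pi$ as $t\to0$.

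Fix $t$, and move the two surfaces so that they touch from outside at the origin. Near it they are the graphs of $\pm\varphi_\pm$, with $\varphi_\pm>0$ for $x\neq0$. We replace $\varphi_\pm$ by
\[
\bigl(1-\chi(r/2\rho)\bigr)\varphi_\pm+a\log(2\rho/a)\,\chi(r/4\rho)+\sum_jw_j ,
\]
using \eqref{neck} with $p+1$ points $x_j$ and $r_1=\sqrt a$. These functions are positive except on the circles $\{\varrho_j=a\}$. So the result is a smooth embedded surface of genus $p$. The changes in $\W$ and $\C$ tend to zero if first $a\to0$ and then $\rho\to0$. Lemma~\ref{lem:correct}, applied away from the origin, restores the constraints. The deformation is small and supported away from the necks, so the surface stays embedded. Letting $t\to0$ finishes the proof.
\end{proof}

\end{document}
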